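# A complete classification of linear integrable equations on bipartite quad-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobenko and Suris reduced the classification of symmetric three-leg linear equations on bipartite quad-graphs to a cubic functional equation. They solved it for meromorphic functions of the difference of the labels. We find all solutions of this equation on an arbitrary set, with no regularity or nondegeneracy assumption. We then remove the three-leg ansatz and the black–white symmetry as well. Every 3D-consistent linear quad-equation with nonzero coefficients depending on edge labels and vertex colours is gauge equivalent to an autonomous equation, to the elliptic equation, or to an explicit hyperbolic degeneration of it.

## 1. Introduction

### 1.1. Known results

Bobenko and Suris [BS] studied the equation
$$f(\alpha,\beta)\psi_{12}-g(\alpha,\beta)\psi=\sqrt{-1}\,\big(h(\beta)\psi_2-h(\alpha)\psi_1\big)\tag{1}$$
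on the faces of a bipartite rhombic quad-graph. The values $\psi,\psi_{12}$ sit at the black vertices, and $\alpha,\beta$ are the directions of the edges leaving the vertex of $\psi$. This *three-leg form* makes the black values satisfy a massive Laplace equation.

They also required invariance under all symmetries of the face, including those that exchange the colours. This means that $f$ is skew-symmetric and that, for a constant $c\ne0$,
$$h(\alpha)h(\alpha+\pi)=c,\qquad f(\alpha,\beta)f(\alpha+\pi,\beta)=-c,\qquad g(\alpha,\beta)=c^{-1}f(\alpha,\beta)h(\alpha)h(\beta).\tag{2}$$

Write $f_{ij}=f(i,j)$ and $\omega_{ijk}=f_{ij}f_{jk}f_{ki}$. Theorems 1 and 2 of [BS] show that 3D consistency is equivalent to
$$f_{ij}h(i)h(j)+f_{jk}h(j)h(k)+f_{ki}h(k)h(i)=\omega_{ijk},\tag{3}$$
and that (3) forces the alternating function $\omega$ to be a 2-cocycle:
$$\omega_{ijk}=\omega_{ijl}+\omega_{jkl}+\omega_{kil}.\tag{F}$$

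Using a result of Cooper [C], they solved (F) assuming that $f$ depends only on $\alpha-\beta$, is meromorphic, and has $f'(0)\ne0$. They exhibited admissible functions $h$ and found two real forms. One of these gives the operators of Boutillier, de Tilière and Raschel [BTR, dT]. To my knowledge, this is the best previous result on (1) and (F). Consistent *autonomous* linear equations, whose coefficients ignore the colouring, were treated by Atkinson [A].

### 1.2. All solutions of the functional equation

For $a,b\in\mathbb C$, let $S_{a,b}$ be the odd meromorphic function with
$$S'^2=1+aS^2+bS^4,\qquad S'(0)=1 .$$
Thus $S_{0,0}(u)=u$. Otherwise, write $1+aX^2+bX^4=(1-\lambda^2X^2)(1-\mu^2\lambda^2X^2)$ with $\lambda\neq0$. Then $S_{a,b}(u)=\lambda^{-1}\operatorname{sn}(\lambda u,\mu)$, where $\operatorname{sn}(u,0)=\sin u$ and $\operatorname{sn}(u,\pm1)=\tanh u$. The last case occurs exactly when $a^2=4b\neq0$.

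A *chain* on a set $J$ consists of a partition of $J$ into blocks, a total order on the set of blocks, and numbers $u_i\in\mathbb C$. It defines
$$\operatorname{th}_{ij}=\begin{cases}\tanh(u_i-u_j)&\text{if $i,j$ lie in the same block},\\ +1&\text{if the block of $i$ is higher},\\ -1&\text{if the block of $i$ is lower}.\end{cases}$$
In the lists below, parameters are always chosen so that all values are finite.

**Theorem 1.** *Let $J$ be any set with at least four elements. A skew-symmetric $f:J\times J\to\mathbb C$ satisfies* (F) *if and only if it has one of the following forms, where $\epsilon_i=\pm1$, $u_i\in\mathbb C$ and $\kappa,t_i\in\mathbb C^\times$.*

- **(E)** $f_{ij}=\epsilon_i\epsilon_jS_{a,b}(u_i-u_j)$.
- **(T)** $f_{ij}=\kappa\,\epsilon_i\epsilon_j\operatorname{th}_{ij}$ *for a chain on $J$.*
- **(C)** $J=J_0\sqcup J_1\sqcup J_2$, *the function $f$ vanishes on each $J_m\times J_m$, and $f_{ij}=\kappa t_i/t_j$ for $i\in J_m$, $j\in J_{m+1}$, $m\in\mathbb Z/3$.*
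- **(O)** *The graph with edges $\{i,j\}$ such that $f_{ij}\ne0$ has no triangle.*

### 1.3. All consistent linear equations

Let $I$ be any set with at least three elements, and consider the lattice with basis $(e_i)_{i\in I}$. A vertex $n$ has sign $s=(-1)^{\sum n_i}$, and it is black if $s=+1$. Write $\psi=\psi(n)$, $\psi_i=\psi(n+e_i)$, and so on. A *checkerboard system* is
$$\psi_{ij}=A^s_{ij}\psi+C^s_{ij}\psi_i+C^s_{ji}\psi_j\qquad(i\ne j),\tag{4}$$
where $A^\pm_{ij}=A^\pm_{ji}$ and $C^\pm_{ij}$ are arbitrary nonzero complex numbers. For $I=[0,\pi)$, this is the most general homogeneous linear equation that involves all four vertices of a rhombus and depends only on its edge directions and colouring.

The system is *consistent* if, on each elementary cube, the three ways of computing $\psi_{ijk}$ from arbitrary $\psi,\psi_i,\psi_j,\psi_k$ agree. Equivalently, the six face equations have a four-dimensional solution space.

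A *gauge transformation* divides $\psi(n)$ by $\prod t_i^{n_i}$, and by a further factor $\rho$ at white vertices, where $t_i,\rho\in\mathbb C^\times$. It preserves consistency and acts by
$$A^\pm_{ij}\mapsto A^\pm_{ij}/(t_it_j),\qquad C^\pm_{ij}\mapsto\rho^{\pm1}C^\pm_{ij}/t_j.\tag{5}$$

The autonomous systems are described by the following data. A *tree of spheres* on $I$ is a partition of $I$ into blocks $B$, with maps $p_B:I\to\mathbb P^1$, such that:

1. $p_B(i)\ne p_B(j)$ whenever $j\in B$ and $i\ne j$;
2. if $i\in B$ and $j\in B'\ne B$, then every $k$ satisfies $p_B(k)=p_B(j)$ or $p_{B'}(k)=p_{B'}(i)$.

One should picture marked spheres glued along a tree, with $p_B$ the retraction onto the sphere $B$. For each $j\in B$, choose a Möbius function $z_j$ with pole $p_B(j)$, and put $C_{ij}=z_j(p_B(i))$. If $i,j$ lie in one block, the function $(z_i-C_{ji})(z_j-C_{ij})$ has no poles, so it equals a constant $D_{ij}$. For different blocks, put $D_{ij}=0$.

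**Theorem 2.** *A checkerboard system is consistent if and only if it is gauge equivalent to one of the following systems, with parameters chosen so that all coefficients in* (4) *are finite and nonzero.*

**(I) Elliptic.** *The system*
$$f_{ij}\big(\psi_{ij}-(h_ih_j)^s\psi\big)=h_i^s\psi_i-h_j^s\psi_j\tag{6}$$
*with $f_{ij}=\sqrt\mu\operatorname{sn}(u_i-u_j,\mu)$, $h_i=\sqrt\mu\operatorname{sn}(u_i,\mu)$ and $\mu^2\ne0,1$.*

**(II) Hyperbolic.** *The system* (6) *with $f_{ij}=\operatorname{th}_{ij}$ and $h_i=\operatorname{th}_{i0}$, for a chain on $I\sqcup\{0\}$.*

**(III) Autonomous.** *For a tree of spheres,*
$$\psi_{ij}=(D_{ij}-C_{ij}C_{ji})\psi+C_{ij}\psi_i+C_{ji}\psi_j .$$

The families in Theorems 1 and 2 may overlap.

To compare with [BS], multiply (1) by a constant so that $c=-1$, and put $h_\alpha=-\sqrt{-1}\,h(\alpha)$. Then (1)–(2) is exactly (6) on $I=[0,\pi)$. Faces labelled $(\alpha,\beta)$ give $s=+1$, and faces labelled $(\alpha+\pi,\beta)$ give $s=-1$.

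Thus, up to gauge and outside the autonomous case, **the three-leg form, the Laplace property and the black–white symmetry all follow from consistency**. The function $h$ is classified together with $f$, and no regularity or difference property is assumed.

Theorems 1 and 2 are the main new results, except that I claim no novelty for family (III) itself; compare [A] and the genus-zero curves of [P, §5]. Section 4 removes the difference assumption from the meromorphic and real classifications of [BS]. Section 5 proves a converse to the star–triangle invariance of the elliptic Laplacian.

## 2. Proof of Theorem 1

Call $f$ *nowhere zero* if $f_{ij}\ne0$ for all $i\ne j$. We treat this case first.

### 2.1. Two identities

Let $f$ be skew-symmetric and nowhere zero. Fix $0\in J$ and $b\in\mathbb C$. For distinct $i,j\ne0$, put
$$x_i=f_{i0},\qquad\sigma_{ij}=\frac{x_i^2-x_j^2}{x_ix_jf_{ij}},\qquad\delta_{ij}=f_{ij}\Big(\frac1{x_ix_j}-bx_ix_j\Big).$$
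Then $\sigma$ is symmetric and $\delta$ is skew-symmetric. For distinct labels $1,2,3\neq0$, put
$$F=\omega_{123}+\sum f_{ij}x_ix_j,\qquad G=b\,\omega_{123}+\sum\frac{f_{ij}}{x_ix_j},$$
where the sums run over $(i,j)=(1,2),(2,3),(3,1)$.

Equation (F) on $\{0,1,2,3\}$ is $F=0$. After multiplication by $x_1x_2x_3$, the equation $G=0$ becomes
$$f_{01}f_{23}-f_{02}f_{13}+f_{03}f_{12}=b\prod_{0\le i<j\le3}f_{ij}.\tag{7}$$
This has the shape of Schur's Pfaffian identity, whose elliptic version is discussed in [R, §2].

Without assuming (F), we have
$$\delta_{12}+\delta_{23}+\delta_{31}=G-bF,\tag{8}$$
$$x_1x_2f_{23}f_{31}\,(\sigma_{13}-\sigma_{23}+\delta_{12})=F-x_1^2x_2^2\,G.\tag{9}$$
Identity (8) is immediate. Both sides of (9) expand to
$$\frac{x_2f_{23}(x_3^2-x_1^2)+x_1f_{31}(x_3^2-x_2^2)}{x_3}+\omega_{123}(1-bx_1^2x_2^2).$$

### 2.2. Sufficiency

Let $S=S_{a,b}$, $f_{ij}=S(u_i-u_j)$ and $(x_i,y_i)=(S(u_i),S'(u_i))$. The differential equation and the addition theorem for $\operatorname{sn}$ [WW, §22.2], including its degenerate cases, give
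$$y_i^2=1+ax_i^2+bx_i^4,\tag{10}$$
$$f_{ij}\,(1-bx_i^2x_j^2)=x_iy_j-x_jy_i,\tag{11}$$
$$f_{ij}\,(x_iy_j+x_jy_i)=x_i^2-x_j^2.\tag{12}$$

**Lemma 2.1.** *All four families satisfy* (F). *Family* (E) *satisfies* (7) *with its parameter $b$, and family* (T) *satisfies* (7) *with $b=\kappa^{-4}$.*

*Proof.* The signs $\epsilon_i$ affect neither (F) nor (7), so we omit them.

For (E), take $u_0=0$ and generic $u_1,u_2,u_3$. With $w_i=y_i/x_i$, equations (11) and (12) say that $\delta_{ij}=w_j-w_i$ and $\sigma_{ij}=w_i+w_j$. Hence the left sides of (8) and (9) vanish. This gives $G=bF$ and $(1-bx_1^2x_2^2)F=0$, so $F=G=0$. Since (F) and (7) are polynomial in the $f_{ij}$, they extend to all admissible $u_i$ by continuity.

On a finite subset, $\operatorname{th}_{ij}$ is the limit of $\tanh(u_i-u_j+(m_i-m_j)R)$ as $R\to+\infty$, where $m_i$ is the position of the block of $i$. As $\tanh=S_{-2,1}$, the claim for (T) follows by taking this limit and scaling by $\kappa$.

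In case (C), $\omega_{ijk}=\kappa^3$ on $J_0\times J_1\times J_2$, and $\omega$ vanishes when two indices lie in one part. Among any four labels, two lie in one part, say $k$ and $l$. Then (F) reads $\omega_{ijk}=\omega_{ijl}$, which holds. In case (O), $\omega=0$. ∎

### 2.3. Recovering the curve

**Lemma 2.2.** *Let $f$ be a nowhere zero solution of* (F), *and let $x_i=f_{i0}$. There is a constant $b$ such that* (7) *holds on every quadruple. For $i\ne0$, the number*
$$y_i=\tfrac12x_i(\sigma_{ij}-\delta_{ij})\tag{13}$$
*does not depend on $j\notin\{0,i\}$. There is a constant $a$ such that* (10)–(12) *hold for all distinct $i,j\ne0$.*

*Proof.* Both sides of (7) are alternating in the four labels. So (7) defines a number $b(Q)$ for each four-element subset $Q\subset J$.

Let $0,0',1,2,3$ be distinct, and put $z_i=f_{i0'}$. Equation (F) on $\{0,0',i,j\}$ reads
$$f_{ij}(x_ix_j-z_iz_j)=f_{0'0}\,(x_iz_i-x_jz_j).$$
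Dividing by $x_ix_jz_iz_j$ gives
$$\frac{f_{ij}}{z_iz_j}-\frac{f_{ij}}{x_ix_j}=f_{0'0}\Big(\frac1{x_jz_j}-\frac1{x_iz_i}\Big).$$
The right side telescopes over $(1,2),(2,3),(3,1)$. By the definition of $G$, it follows that $b(\{0,1,2,3\})=b(\{0',1,2,3\})$. Any two quadruples are connected by such exchanges, so $b$ is constant.

Now $F=G=0$ for all triples, and (8) and (9) give
$$\sigma_{31}-\sigma_{32}=-\delta_{12}=\delta_{31}-\delta_{32}.$$
Thus $w_i=\frac12(\sigma_{ij}-\delta_{ij})$ is independent of $j$. It follows that $w_j-w_i=\delta_{ij}$ and $w_i+w_j=\sigma_{ij}$. With $y_i=x_iw_i$, these are (11) and (12). Multiplying the two relations gives
$$w_j^2-w_i^2=\sigma_{ij}\delta_{ij}=(x_j^{-2}+bx_j^2)-(x_i^{-2}+bx_i^2).$$
So $a=w_i^2-x_i^{-2}-bx_i^2$ is constant, which is (10). ∎

We call $b$ the *Pfaffian invariant* of $f$.

**Proposition 2.3.** *Let $f,a,b$ be as in Lemma 2.2. If $a^2=4b\ne0$, then $f$ has the form* (T) *with $a=-2\kappa^{-2}$ and $b=\kappa^{-4}$. Otherwise $f$ has the form* (E) *with these $a,b$.*

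*Proof.* Suppose first that $a^2=4b\ne0$ fails. Then $S=S_{a,b}$ is elliptic, a sine or linear, so it takes every finite value. Since $S$ is odd, (10) lets us write
$$(x_i,y_i)=\epsilon_i\big(S(u_i),S'(u_i)\big).$$
Put $u_0=0$ and $\epsilon_0=1$.

The coefficients of $f_{ij}$ in (11) and (12) cannot both vanish. If they did, the right sides would vanish too, giving $y_i=0$, $x_i^2=x_j^2$ and $bx_i^4=1$. Then (10) would give $ax_i^2=-2$, so $a^2=4b\ne0$. Hence one of the two equations determines $f_{ij}$, and the addition theorem yields $f_{ij}=\epsilon_i\epsilon_jS(u_i-u_j)$.

Now let $a=-2\kappa^{-2}$ and $b=\kappa^{-4}$. Dividing $f$ by $\kappa$, we may assume $a=-2$ and $b=1$, so that $y_i=\pm(1-x_i^2)$. The substitution
$$(f_{ij},x_i,y_i)\mapsto(\epsilon_i\epsilon_jf_{ij},\epsilon_ix_i,\epsilon_iy_i)$$
preserves (10)–(12). Use it to arrange that $y_i=1-x_i^2$ and $x_i\ne-1$ for every $i\neq0$. This is possible because, when $x_i^2=1$, the first condition holds for both signs.

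Put $R_{ij}=f_{ij}(1-x_ix_j)-x_i+x_j$. Equations (11) and (12) become
$$(1+x_ix_j)R_{ij}=0,\qquad(x_i+x_j)R_{ij}=0.$$
Their sum is $(1+x_i)(1+x_j)R_{ij}=0$, so $R_{ij}=0$. This says that the cocycle $\omega_{ijk}+f_{ij}+f_{jk}+f_{ki}$ vanishes when $k=0$. It therefore vanishes identically, which means
$$(1+f_{ij})(1+f_{jk})(1+f_{ki})=(1-f_{ij})(1-f_{jk})(1-f_{ki}).\tag{14}$$

Write $i\succeq j$ if $f_{ij}\ne-1$. This relation is reflexive and total. It is also transitive: if $f_{ij},f_{jk}\ne-1$ and $f_{ik}=-1$, then only the right side of (14) vanishes. Its equivalence classes are therefore totally ordered, and $f_{ij}=1$ when the class of $i$ is higher.

Within a class we have $f_{ij}\ne\pm1$. By (14), the ratio $(1+f_{ij})/(1-f_{ij})$ is a multiplicative 1-cocycle there, so it equals $e^{2(u_i-u_j)}$ for suitable $u_i$. Thus $f=\operatorname{th}$. ∎

### 2.4. Solutions with zeros

Let $f$ be any solution, and call $i,j$ adjacent if $f_{ij}\ne0$. Suppose that (O) fails, so there is a triangle. We first show that the graph is complete multipartite, as in Olariu's theorem on paw-free graphs [O].

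By (F), every vertex has at least two neighbours in every triangle. Hence any two vertices have a common neighbour, and every edge lies in a triangle. Every vertex is therefore adjacent to at least one end of every edge. So non-adjacency is an equivalence relation, and it has at least three classes.

For $i,i'$ in one class, (F) gives
$$\omega_{ijk}=\omega_{i'jk}.\tag{15}$$

*Exactly three classes $J_0,J_1,J_2$.* By (15), $\omega$ equals a nonzero constant $\kappa^3$ on $J_0\times J_1\times J_2$. Put $m=f/\kappa$ and fix $o\in J_0$. Set $t_j=1/m_{oj}$ for $j\in J_1$ and $t_k=m_{ko}$ for $k\in J_2$. Then $m_{jk}=t_j/t_k$.

For $i\in J_0$, the relation $m_{ij}m_{jk}m_{ki}=1$ gives $m_{ij}t_j=t_k/m_{ki}$. This number is independent of $j$ and $k$. Calling it $t_i$, we obtain (C).

*At least four classes.* Fix $i,i'$ in one class. For $j$ outside it, put $r_j=f_{ji'}/f_{ji}$. By (15), $r_jr_k=1$ for adjacent $j,k$ outside this class. Each such $j$ lies in a triangle outside the class, so $r_j^2=1$. The graph outside the class is connected, so $r$ is a constant sign.

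Choose a representative of each class, and let $\hat\imath$ represent the class of $i$. We have shown that $f_{ij}=\epsilon_i\epsilon_jf_{\hat\imath\hat\jmath}$ for suitable signs. The restriction of $f$ to the representatives is nowhere zero, so Proposition 2.3 applies to it. Give each $i$ the parameter $u_{\hat\imath}$ and, in case (T), the block of $\hat\imath$. Then $f$ has the form (E) or (T). This proves Theorem 1. ∎

## 3. Proof of Theorem 2

### 3.1. The consistency conditions

Consider a cube based at a vertex of sign $s$. Its $(i,j)$-face at $n+e_k$ gives the following value for $\psi_{ijk}$:
$$\begin{aligned}\Psi_k={}&(C^{-s}_{ij}A^s_{ik}+C^{-s}_{ji}A^s_{jk})\,\psi+C^{-s}_{ij}C^s_{ik}\,\psi_i+C^{-s}_{ji}C^s_{jk}\,\psi_j\\&+(A^{-s}_{ij}+C^{-s}_{ij}C^s_{ki}+C^{-s}_{ji}C^s_{kj})\,\psi_k .\end{aligned}$$
Consistency means $\Psi_i=\Psi_j=\Psi_k$ for both signs and all distinct $i,j,k$.

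Comparing the coefficients of $\psi_i$ in $\Psi_j$ and $\Psi_k$ shows that $C^+_{ij}/C^-_{ij}$ is independent of $j$. Call this ratio $h_i^2$, choose square roots $h_i$, and write
$$C^s_{ij}=h_i^sK_{ij},\qquad A^s_{ij}=(h_ih_j)^sP^s_{ij}.$$
Here $s$ is an exponent on $h$ and a superscript on $A,C,P$. The gauge action (5) becomes
$$h_i\mapsto\rho h_i,\qquad K_{ij}\mapsto K_{ij}/t_j,\qquad P^\pm_{ij}\mapsto\rho^{\mp2}P^\pm_{ij}/(t_it_j).\tag{16}$$

The coefficient of $\psi_k$ in $\Psi_i$ and $\Psi_j$ is now $K_{ki}K_{kj}$. It agrees with the coefficient in $\Psi_k$ exactly when
$$P^{-s}_{ij}=(h_ih_j)^sK_{ki}K_{kj}-(h_jh_k)^sK_{ki}K_{ij}-(h_ih_k)^sK_{kj}K_{ji}.\tag{17}$$

Use (17) to express $P^s_{ik}$ and $P^s_{jk}$. In the following combination, four of the six terms cancel:
$$K_{ij}P^s_{ik}+K_{ji}P^s_{jk}=-(h_ih_j)^{-s}\tau_{ijk},\qquad\tau_{ijk}:=K_{ij}K_{jk}K_{ki}+K_{ji}K_{kj}K_{ik}.\tag{18}$$
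The coefficient of $\psi$ in $\Psi_k$ is $h_k^s$ times the left side, so it equals $-h_k^{2s}(h_ih_jh_k)^{-s}\tau_{ijk}$. The function $\tau$ is symmetric. Consistency is therefore equivalent to (17), for both signs, together with
$$\tau_{ijk}=0\quad\text{or}\quad h_i^2=h_j^2=h_k^2\qquad\text{for every triple.}\tag{19}$$

### 3.2. The case where $h_i^2$ is not constant

Put $m_{ij}=-K_{ij}/K_{ji}$ and $M_{ijk}=m_{ij}m_{jk}m_{ki}$. Then $\tau_{ijk}=0$ means $M_{ijk}=1$. By (19), this holds unless $h_i^2=h_j^2=h_k^2$. For such a triple, choose $l$ with $h_l^2\ne h_i^2$. Then
$$M_{ijk}=M_{ijl}M_{jkl}M_{kil}=1.$$
So $M\equiv1$, and $m_{ij}=t_j/t_i$ for suitable $t_i$. The gauge transformation with these $t_i$ makes $K$ skew-symmetric.

Now (18) gives $P^s_{ik}=P^s_{jk}$. Since $P^s$ is symmetric, $P^+$ and $P^-$ are nonzero constants. Apply (16) with $\rho^4=P^+/P^-$ and all $t_i=t$, where $t^2=P^+/\rho^2$. This keeps $K$ skew-symmetric and gives $P^\pm=1$. With $f_{ij}=1/K_{ij}$, the system is (6).

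For any system (6) with skew-symmetric $f$, condition (19) is automatic. Multiplying (17) by $\omega_{ijk}$ turns it into
$$\omega_{ijk}+f_{ij}(h_ih_j)^s+f_{jk}(h_jh_k)^s+f_{ki}(h_kh_i)^s=0,\qquad s=\pm1.\tag{20}$$

Extend $f$ skew-symmetrically to $J=I\sqcup\{0\}$ by $f_{i0}=h_i$. For $s=+1$, (20) is (F) on the quadruples containing $0$. It exhibits $\omega$ as a coboundary on $I$, so it also implies (F) on all other quadruples. For $s=-1$, (20) is $G=0$ with $b=1$. We have proved:

> The system (6) is consistent if and only if the extended $f$ solves (F) with Pfaffian invariant $1$.

By Lemma 2.1, families (I) and (II) are therefore consistent.

Conversely, apply Proposition 2.3 with $b=1$, normalising $\epsilon_0=1$. The gauge $t_i=\epsilon_i$, $\rho=1$ replaces $(f_{ij},h_i)$ in (6) by $(\epsilon_i\epsilon_jf_{ij},\epsilon_ih_i)$, so it removes the signs. There are two cases.

- If $a^2\ne4$, then $\mu^2\lambda^4=1$ and $\mu^2\neq0,1$. Choose $\mu=\lambda^{-2}$ and rescale the $u_i$. This gives (I).
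- If $a^2=4$, then $f=\kappa\operatorname{th}$ with $\kappa^4=1$. The gauge $t_i=\rho=\kappa^{-1}$ divides $f$ and $h$ by $\kappa$ and preserves $P^\pm=1$. This gives (II).

### 3.3. The case where $h_i^2$ is constant

Choose equal square roots $h_i$, and use $\rho$ to make them $1$. Then $C^+=C^-=:C$, and (17) gives $A^+=A^-=:A$. So the system is autonomous.

Put $D_{ij}=A_{ij}+C_{ij}C_{ji}$. For autonomous systems (19) is automatic, and (17) reads
$$D_{ij}=(C_{ki}-C_{ji})(C_{kj}-C_{ij})\qquad\text{for all }k\ne i,j.\tag{21}$$

Family (III) satisfies (21). For $i,j$ in one block $B$, this follows by evaluating the constant $(z_i-C_{ji})(z_j-C_{ij})$ at $p_B(k)$. For different blocks, (21) is equivalent to condition 2, because Möbius functions are injective.

Conversely, assume (21). For a triple $i,j,k$, put $d_i=C_{ki}-C_{ji}$, and define $d_j,d_k$ cyclically. Then
$$D_{ij}=-d_id_j,\qquad D_{jk}=-d_jd_k,\qquad D_{ki}=-d_kd_i.$$
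So "$i=j$ or $D_{ij}\ne0$" is an equivalence relation. Take its classes as blocks. In each block $B$ choose an element $o$, and set
$$p_B(o)=\infty,\qquad p_B(i)=C_{io}\quad(i\ne o),$$
$$z_o(t)=t,\qquad z_j(t)=C_{oj}+\frac{D_{oj}}{t-C_{jo}}\quad(j\in B\setminus\{o\}).$$

Equation (21) for the pairs $(o,j)$ gives condition 1, and it gives $C_{ij}=z_j(p_B(i))$ for all $j\in B$, $i\neq j$. Within a block, evaluation at $p_B(k)$ shows that $D_{ij}$ is the constant $(z_i-C_{ji})(z_j-C_{ij})$. Between blocks, (21) gives condition 2. So the system belongs to (III). This proves Theorem 2. ∎

## 4. Meromorphic and real solutions

Let $L$ be the group of periods of $S=S_{a,b}$. Let $Y_{a,b}$ be $\mathbb C/L$ with its punctures filled in, so that it is a torus or a sphere. The map $(S,S')$ identifies $Y_{a,b}$ with the smooth compact model of a component of the quartic (10). If the quartic is reducible, its components are $y=\pm(1+ax^2/2)$, and $(x,y)\mapsto(-x,-y)$ exchanges them.

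**Corollary 3.** *Let $X$ be a connected Riemann surface, and let $f\not\equiv0$ be a skew-symmetric meromorphic solution of* (F) *on $X\times X$. Then there are $a,b$ and a nonconstant holomorphic map $u:X\to Y_{a,b}$ such that*
$$f(p,q)=S_{a,b}\big(u(p)-u(q)\big).$$

*Proof.* A nonzero skew-symmetric function depends on its first argument. So $f(\cdot,m)$ is a nonconstant meromorphic function for all but countably many $m\in X$. Choose four such points $0,1,2,3$ on whose distinct pairs $f$ is holomorphic and nonzero.

For generic $(p,q)$, apply Lemma 2.2 to $\{0,1,2,3,p,q\}$. The constants $a,b$ depend only on the first four points. The function $x(p)=f(p,0)$ is nonconstant and meromorphic. Formula (13) with $j=1$ shows that $y(p)$ is meromorphic. Thus (10)–(12) hold as meromorphic identities.

Since $X$ is connected, $(x,y)$ maps it into one component of the quartic. Hence $\pm(x,y)=(S\circ u,S'\circ u)$ for a nonconstant holomorphic $u:X\to Y_{a,b}$. The factor $1-bx(p)^2x(q)^2$ is not identically zero, so (11) gives the result. ∎

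Thus Riemann surfaces of higher genus carry no solutions other than pullbacks. If $h$ is a nonconstant meromorphic solution of (3), we may use as base point an extra label with $f(p,0)=-\sqrt{-1}\,h(p)$. The same proof then shows that $u$ can be chosen with $h=\pm\sqrt{-1}\,S_{a,b}\circ u$.

If $X=\mathbb C$ and $f(p,q)=\varphi(p-q)$, differentiation at $p=q$ gives $u'(q)=\varphi'(0)$ for generic $q$. Hence $\varphi'(0)\ne0$ and $\varphi(v)=S_{a,b}(\varphi'(0)v)$. This recovers [BS, Theorem 3] and shows that its derivative hypothesis is automatic.

**Corollary 4.** *Let $f(\alpha,\beta)$ be real, skew-symmetric, $2\pi$-periodic in each argument, and continuous for $\alpha-\beta\not\equiv\pi\pmod{2\pi}$. Suppose that* (F) *and $f(\alpha,\beta)f(\alpha+\pi,\beta)=-c\ne0$ hold for labels that are distinct modulo $\pi$. Then $c>0$ and*
$$f(\alpha,\beta)=\pm\sqrt c\;S_{a,1}\big(u(\alpha)-u(\beta)\big),\qquad a>-2,$$
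*where $u$ is an increasing homeomorphism of $\mathbb R$ satisfying*
$$u(\alpha+\pi)=u(\alpha)+\varpi,\qquad\varpi=\int_0^\infty\frac{dx}{\sqrt{1+ax^2+x^4}}.$$

*Proof.* The function $f$ has no zeros on the strip $0<\alpha-\beta<\pi$, so we may assume that it is positive there. On this strip, $f(\alpha+\pi,\beta)=-f(\beta+2\pi,\alpha+\pi)<0$. So $c>0$, and we scale $f$ so that $c=1$.

Apply Lemma 2.2 to $J=[0,\pi)$. On $(0,\pi)$ we have $x(\alpha)=f(\alpha,0)>0$ and $f(\alpha,\pi)=-1/x(\alpha)$. By continuity at the diagonal, $x$ tends to $0$ as $\alpha\to0$ and to $\infty$ as $\alpha\to\pi$. In particular, $x$ takes the value $1$.

Equation (F) with fourth label $\pi$ gives $b=1$. By (13), $y$ is real and continuous on $(0,\pi)$. Then (10) at $x=1$ gives $a\ge-2$.

Suppose that $a=-2$. By Proposition 2.3, $f$ comes from a chain with $\kappa=\pm1$, and its blocks are the classes of the relation $f^2\ne1$. These classes are open by continuity, so there is only one. This contradicts the fact that $x$ takes the value $1$.

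Hence $a>-2$, and $y$ never vanishes. By (12), $x$ is strictly monotone. It is therefore increasing, and $y>0$. Put
$$u(\alpha)=\int_0^{x(\alpha)}\frac{d\xi}{\sqrt{1+a\xi^2+\xi^4}}.$$
This is a homeomorphism $[0,\pi)\to[0,\varpi)$ with $(x,y)=(S(u),S'(u))$. So (12) gives the formula on $J\times J$. The substitution $\xi\mapsto1/\xi$ gives $S(\varpi-v)=1/S(v)$, that is, $S(v+\varpi)=-1/S(v)$. This extends the formula to all labels. ∎

The ranges $a>2$ and $|a|<2$ give the rectangular and rhombic solutions of [BS, Theorem 4], and $a=2$ gives the tangent. So every continuous real solution is one of these, up to a constant factor and a reparametrisation of the directions.

## 5. Uniqueness of star–triangle invariant Laplacians

The classification also applies to Laplacians that are not assumed to come from a quad-equation.

Let $|I|\ge4$ and $\Lambda=I\sqcup\bar I$, with $e_{\bar\alpha}=-e_\alpha$. Call labels in $\Lambda$ *independent* if their vectors $e_\alpha$ are linearly independent. To the oriented face with black corners $n$ and $n'=n+e_\alpha+e_\beta$, assign
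$$\mathcal L=\tfrac12g(\alpha,\beta)\psi(n)^2+\tfrac12g(\bar\alpha,\bar\beta)\psi(n')^2-f(\alpha,\beta)\psi(n)\psi(n').$$
Here $f$ and $g$ are arbitrary skew-symmetric functions of independent pairs, subject to $f(\bar\alpha,\bar\beta)=f(\alpha,\beta)\ne0$. The Euler–Lagrange equation at a black vertex with consecutive edges $\alpha_1,\dots,\alpha_r$ is the Laplace equation
$$\sum_{m\in\mathbb Z/r} f(\alpha_m,\alpha_{m+1})\,\psi_{\alpha_m\alpha_{m+1}}=\Big(\sum_{m\in\mathbb Z/r} g(\alpha_m,\alpha_{m+1})\Big)\psi.\tag{22}$$

Following [BS, §8], call $\mathcal L$ *consistent* if its sum over the oriented boundary of each cube is a quadratic form of rank one. This is the condition of star–triangle invariance.

**Theorem 5.** *Given $f$, there exists $g$ making $\mathcal L$ consistent if and only if, for some $c\ne0$,*

- $f(\alpha,\beta)f(\bar\alpha,\beta)=-c$ *for all independent $\alpha,\beta$, and*
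- *the restriction of $f$ to $I$ has the form* (E) *with $b=c^{-2}$, or the form* (T) *with $\kappa^4=c^2$.*

*In that case $g$ is unique up to adding a term $\ell(\alpha)-\ell(\beta)$. In particular, $f$ determines the whole Laplace equation* (22).

*Proof.* The outgoing edge labels at the four black corners of a cube are
$$(\alpha,\beta,\gamma),\quad(\bar\alpha,\bar\beta,\gamma),\quad(\alpha,\bar\beta,\bar\gamma),\quad(\bar\alpha,\beta,\bar\gamma).$$
These frames all have the same orientation. Up to an overall sign, the Hessian $H$ of the boundary sum therefore has the following entries. Its diagonal entry at the first corner is
$$dg(\alpha,\beta,\gamma)=g(\alpha,\beta)+g(\beta,\gamma)+g(\gamma,\alpha),$$
and similarly at the other corners. Its off-diagonal entries are the values of $-f$ on the six faces. Opposite faces carry $f(\alpha,\beta)$ and $f(\bar\alpha,\beta)$.

A symmetric $4\times4$ matrix with nonzero off-diagonal entries has rank one exactly when
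$$H_{12}H_{34}=H_{13}H_{24}=H_{14}H_{23}\quad\text{and}\quad H_{pp}H_{qr}=H_{pq}H_{pr}\ \text{ for distinct }p,q,r.$$
Taken over all cubes, the first condition says that $f(\alpha,\beta)f(\bar\alpha,\beta)$ is a constant $-c$. The second then says that $c\,dg=\omega$.

The finite independent subsets of $\Lambda$ form the boundary complex of a cross-polytope. It is a sphere of dimension at least $3$ when $I$ is finite, and it is contractible otherwise. So its first and second cohomology groups vanish. Hence $g$ exists if and only if (F) holds on all independent quadruples, and $g$ is then unique up to a coboundary.

Finally, suppose that an independent quadruple satisfies (F) with Pfaffian invariant $b$. Reversing its base label replaces each $x_i$ by $-c/x_i$. This turns $F$ into $(1-bc^2)\omega_{123}$, and the new quadruple satisfies (7) with constant $c^{-2}$. Any of the four labels can serve as base label. So (F) holds on all independent quadruples if and only if it holds on $I$ with $b=c^{-2}$. Lemma 2.1 and Proposition 2.3 finish the proof. ∎
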